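\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MET}{\mathrm{OPT}_{\mathrm{met}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Approximation Schemes for Action-Reward Query-Commit Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In query-commit matching, a policy queries the edges of a graph one at a time. It must accept every edge whose query succeeds, and each vertex tolerates only a limited number of queries. In the action-reward version of Derakhshan, Ghasemi and MacRury, a query also involves an action, such as a price, which determines its success probability and its reward. The optimal adaptive policy can be approximated within $0.395$ on general graphs and within $0.58$ on bipartite graphs, or $1-1/e$ if only one side has limited patience. An approximation scheme was known for a single star.

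We give an efficient polynomial-time approximation scheme on every proper minor-closed class of graphs, including trees, planar graphs and graphs of bounded treewidth. Degrees, probabilities, rewards, actions and patience values are arbitrary, and the graph need not be bipartite. The scheme also yields near-optimal sequential pricing for any number of workers when the jobs are few, or have bounded density in a geographic market.

The main ingredient is a configuration linear program that loses only an $\eps$ fraction of the optimal value. It fixes a small decision tree for a core of valuable vertices, and lets the rest of the graph interact with that tree through prices.
\end{abstract}

\section{Introduction}

Many markets learn whether a match is viable only by attempting it. A transplant requires a compatibility test, and a job is filled only if a worker accepts the offer. Chen et al.~\cite{CIK09} and Bansal et al.~\cite{BGL12} modelled this as \emph{query-commit matching with patience}. A policy queries edges in an order of its choice, each query succeeds independently, and a successful edge must join the matching. At most $\ell_v$ edges may be queried at vertex $v$. The benchmark $\OPT(G)$ is the expected reward of the best adaptive policy.

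Derakhshan, Ghasemi and MacRury~\cite{DGM26} introduced the \emph{action-reward} version. Here an edge $e$ is queried with an action $a\in\mathcal A$, succeeds with probability $q_e(a)$, and then pays $r_e(a)$. This covers the sequential pricing problem of Pollner et al.~\cite{PRSW24}, and also free-order prophet matching when the benchmark is the best policy. On bipartite graphs, \cite{DGM26} obtain ratios arbitrarily close to $1-1/e$ for one-sided patience and $0.5801$ for two-sided patience. On general graphs, \cite{PRSW24} obtain $0.395$.

All of these algorithms round a linear program (LP) in which some vertex constraints hold only in expectation. This costs a constant factor, however well the rounding is done. When can one compute a policy that is nearly optimal? For a star, exact optimization is NP-hard~\cite{ASZ20}, and \cite{DGM26} give an efficient polynomial-time approximation scheme (EPTAS), building on Segev and Singla~\cite{SS21}. To our knowledge, no approximation scheme was known for trees, even with a single action.

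We show that near-optimal policies can be computed on every graph class that excludes a minor.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix a graph $H$. For every $\eps\in(0,1)$ and every action-reward instance whose graph $G$ excludes $H$ as a minor, there is a randomized policy with expected reward at least
\[
(1-\eps)\cdot\OPT(G).
\]
The policy can be computed and executed in time $f(1/\eps)\cdot\poly(|G|,|\mathcal A|)$, where $f$ and the polynomial depend only on $H$.
\end{theorem}

The same proof covers two kinds of pricing markets. The graphs of the second kind need not exclude any minor.

\begin{theorem}\label{thm:markets}
Let $G$ be a bipartite graph of jobs and workers, with any number of workers and arbitrary patience on both sides. A $(1-\eps)$-approximate policy can be computed and executed
\begin{enumerate}
\item in time $f(k,1/\eps)\cdot\poly(|G|,|\mathcal A|)$, if there are $k$ jobs;
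\item in time $f(k,\mu,1/\eps)\cdot\poly(|G|,|\mathcal A|)$, if the vertices are given as points of $\mathbb R^k$, every edge has length at most $1$, and every unit cube contains at most $\mu$ jobs.
\end{enumerate}
\end{theorem}

On these instances, our results raise the known ratios of $0.395$, $0.58$ and $1-1/e$ to $1-\eps$. The case of one job is the star problem of \cite{DGM26}. We do not improve the ratios for unrestricted graphs, and the function $f$, although computable, is enormous.

\subsection{Technical Overview}

Baker's method~\cite{Bak94} deletes a sparse random set of vertices and solves what remains by dynamic programming. The first step works for our problem, and leaves a graph of bounded treedepth. The second step fails. An adaptive policy may move back and forth between the two sides of a separator, and it may base any decision on everything it has seen. Its state space is exponential even on a star. We replace the dynamic program with the following recursion.

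\paragraph{Isolating a core (Section~\ref{sec:core}).}
We find a bounded set of vertices, the \emph{core}, whose removal leaves \emph{branches} of tiny value. We also arrange that every \emph{link}, meaning an edge between the core and a branch, has tiny success probability and tiny expected reward. Branches and links still matter in aggregate, since their number is unbounded.

\paragraph{The metered game (Section~\ref{sec:metered}).}
We next remove the randomness from the links. A core vertex receives small portions of credit to spend on link queries, and risks dying whenever it asks for a new portion. This barely changes the value of the game. The core now makes only a bounded number of moves, so it has a bounded number of decision trees, which we call \emph{plans}.

\paragraph{Our configuration LP (Section~\ref{sec:lp}).}
For a fixed plan, our LP chooses a separate policy for each branch, subject to budgets that hold in expectation. It is not a relaxation in the usual sense, because the optimal policy chooses its plan after seeing outcomes in the branches. Conditioning on that choice biases all of those outcomes. We control the bias through the dual. Under any prices, one outcome changes the value of a branch very little, so the total priced value fluctuates very little. Choosing among boundedly many plans therefore gains almost nothing.

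\paragraph{Rounding and solving our LP (Sections~\ref{sec:round} and~\ref{sec:solve}).}
Independent rounding can fail, since a single outcome may lead a branch to query many links at once. We break up such bursts by letting each vertex imitate its own independent simulation of the branch. Finally, optimizing a branch against prices is an instance of smaller depth in which some rewards depend on the plan. We enlarge the model to allow this, and the recursion closes.

\subsection{Further Related Work}

Adamczyk~\cite{Ada11} showed that greedy is a $1/2$-approximation for unit rewards. Without patience constraints one can compete with the omniscient matching. On bipartite graphs, Gamlath, Kale and Svensson~\cite{GKS19} obtained $1-1/e$, and Peng and Tang~\cite{PT26} recently obtained $0.698$. Molinaro and Ravi~\cite{MR11} compute optimal policies on very sparse graphs with unit rewards and unlimited patience.

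Several of our ingredients have precedents. Grouping unlikely events into a bounded number of blocks is the basis of the approximation schemes in \cite{CEG10,BGK11,FLX18,SS21}, and our metered game is a form of this idea. In those works the tasks are single-use and share a small state. In ours, each branch is itself a large adaptive problem. Configuration LPs over local policies, with a dual that asks for the best local policy under prices, appear in \cite{BM25,BGMS25,DGM26}. Pricing shared budgets is standard for weakly coupled decision processes~\cite{AM08}. Anari et al.~\cite{ANSS19} enforce large capacities only in expectation to obtain a scheme for laminar online selection. The graph decompositions we use are due to Demaine, Hajiaghayi and Kawarabayashi~\cite{DHK05} and to Dvo\v{r}\'ak and Sereni~\cite{DS20}.

\subsection{Preliminaries}

Let $G=(V,E)$ be a simple graph, and let the actions be listed explicitly. We may take each $\ell_v$ to be a positive integer. A vertex is \emph{free} if it is unmatched. An edge can be queried at most once, and only while both endpoints are free and have remaining patience. We call $\rho_e(a):=q_e(a)r_e(a)$ the \emph{payoff} of a query. The expected reward of a policy equals the expected total payoff of its queries, which we call its \emph{value}. From now on an action is just a pair $(q,\rho)$ with $q\in[0,1]$ and $\rho\ge0$, and each edge has its own list of actions.

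\paragraph{Extended instances.}
Our induction needs two more features.
\begin{itemize}
\item A \emph{scenario tree} is a rooted tree with transition probabilities. The policy starts at the root, and at any time it may \emph{advance} to a random child of the current node. Let $\pi(\nu)$ be the probability of reaching node $\nu$ by advancing repeatedly.
\item A \emph{stub} $h$ is attached to one vertex $v$. It can be used once, while $v$ is free and has remaining patience. It costs one unit of patience, leaves $v$ free, and has payoff $\rho_h(\nu)\ge0$, where $\nu$ is the current node.
\end{itemize}
An \emph{elimination forest} is a rooted forest on $V$ in which every edge of $G$ joins an ancestor to a descendant. Its \emph{depth} is the largest number of vertices on a root-to-leaf path. A \emph{$(d,s,K)$-instance} $I$ comes with an elimination forest of depth at most $d$ and has at most $s$ stubs per vertex. Its scenario tree has at most $K$ nodes, each with $\pi(\nu)\ge1/K$. The original problem has $s=0$ and $K=1$. For $S\subseteq V$, let $I[S]$ consist of the edges inside $S$ and the stubs at $S$.

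\paragraph{Feigning.}
A policy \emph{feigns} a move by skipping it and drawing its outcome from a private coin with the same distribution. The run then has the same law, and the real state is at least as good as the imagined one. So deleting edges, actions or stubs lowers $\OPT$ by at most the payoff that an optimal policy expects from them. Also, $\OPT$ is additive over parts with no edges between them. Policies for the parts can be combined by running each until it stops or asks to advance, and then advancing.

\paragraph{A coarse bound.}
Let $b(I)$ be the value of the following version of the LP in \cite{BGL12}. It has variables $z_{e,a}\ge0$ and $z_h\in[0,1]$, and maximizes $\sum_{e,a}\rho_e(a)z_{e,a}+\sum_h z_h\max_\nu\rho_h(\nu)$ subject to
\[
\sum_{e\ni v}\sum_a q_e(a)z_{e,a}\le1,\qquad
\sum_{e\ni v}\sum_a z_{e,a}+\sum_{h\text{ at }v}z_h\le\ell_v,\qquad
\sum_a z_{e,a}\le1
\]
for all $v$ and $e$.

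\begin{lemma}[Proof in Appendix~\ref{app:coarse}]\label{lem:coarse}
Let $I$ be a $(d,s,K)$-instance.
\begin{enumerate}
\item[(i)] At any time, and conditional on the past, a policy expects at most $b(I[S])$ further payoff from $I[S]$. Every single payoff in $I[S]$ is at most $b(I[S])$.
\item[(ii)] Deletions do not increase $b$, and $\sum_i b(I[S_i])\le b(I)$ for disjoint sets $S_i$.
\item[(iii)] $\OPT(I)\ge b(I)/(16K^2)$.
\end{enumerate}
\end{lemma}

Most of the paper is devoted to the following statement.

\begin{theorem}\label{thm:depth}
There is a randomized algorithm that, given a $(d,s,K)$-instance $I$ and $\eps,\zeta\in(0,1)$, outputs a policy of value at least $(1-\eps)\OPT(I)$ with probability at least $1-\zeta$. The algorithm and the policy run in time $f(d,s,K,1/\eps)\cdot\poly(|I|,\log(1/\zeta))$, for a polynomial of absolute degree.
\end{theorem}

We use induction on $d$, the case $d=0$ being empty. By additivity, assume that the elimination forest is one tree. Assume $b(I)>0$, and scale the payoffs by a power of two so that $1/2<b(I)\le1$. By Lemma~\ref{lem:coarse}(iii), it suffices to achieve value $\OPT(I)-O(\eps)$, where $O(\cdot)$ always hides an absolute constant. We take $1/\eps$ to be an integer that is at least $20$.

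\section{Isolating a Core}\label{sec:core}

We work with two thresholds $\delta'\ll\delta$. Call a quantity \emph{bounded} if it is at most a computable function of $d,s,K,\eps$ and $\delta$. Such a bound may not involve $\delta'$. The proof imposes finitely many conditions of the form $\delta'\le1/(\text{a bounded quantity})$, which we collect in \eqref{eq:conditions}. Let $g(\delta)<\delta$ be a positive rational that satisfies all of them. Set $\delta_0=1/2$ and $\delta_{j+1}=g(\delta_j)$. The algorithm tries $(\delta,\delta')=(\delta_j,\delta_{j+1})$ for every $0\le j<(d+1)/\eps$.

Let $I_v$ be the instance induced by $v$ and its descendants, and let
\[
X:=\{v: b(I_v)\ge\delta\}.
\]
By Lemma~\ref{lem:coarse}(ii), $X$ contains the root, is closed under taking ancestors, and has at most $d/\delta$ vertices. The maximal subtrees outside $X$ are the \emph{branches}. No edge joins two branches. The edges and stubs of $I[C]$, for a branch $C$, are called \emph{inner}. An edge $xc$ from $x\in X$ to a branch vertex $c$ is a \emph{link}, and the \emph{size} of an action $(q,\rho)$ on it is $\max\{q,\rho,1/\ell_x\}$. To \emph{shatter} a branch is to delete its inner edges and stubs, and to regard each of its vertices as a branch.

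\paragraph{Step 1: Creating a gap.}
Shatter every branch $C$ with $b(I[C])\ge\delta'$, and delete every link action whose size lies in $[\delta',\delta)$.

\begin{lemma}\label{lem:gap}
For some $j$, Step 1 lowers $\OPT$ by at most $\eps$.
\end{lemma}
\begin{proof}
The intervals $[\delta_{j+1},\delta_j)$ are disjoint. An action is deleted because of its size for at most one $j$, since $x$ is always the upper endpoint of the link. An edge or stub is deleted by shattering only if $b(I_v)\in[\delta_{j+1},\delta_j)$ for one of the at most $d$ subtrees that contain it. So each move is forbidden for at most $d+1$ of the $(d+1)/\eps$ choices of $j$. Now average over $j$ and use $\OPT(I)\le1$.
\end{proof}

\paragraph{Step 2: Representatives for the big actions.}
Call a link action \emph{big} if its size is at least $\delta$. Any policy makes at most $B:=3|X|/\delta$ big queries in expectation. Indeed, it expects at most $|X|/\delta$ with $q\ge\delta$ and at most $1/\delta$ with $\rho\ge\delta$, and it makes at most $|X|/\delta$ with $\ell_x\le1/\delta$.

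Put $M=\lceil B/\eps\rceil$ and $\xi=\eps/M$. The \emph{type} of a big action on $xc$ is $(x,\lfloor q/\xi\rfloor,\lfloor\rho/\xi\rfloor)$, and we say that $c$ \emph{owns} this type. There are at most $t:=|X|(1/\xi+1)^2$ types. For each type, mark $tM(1+2/\eps)$ of its owners, or all of them if there are fewer. The \emph{core} $Y$ consists of $X$ and the marked vertices, so $|Y|$ is bounded. Shatter every branch that contains a marked vertex. Then delete the big actions on all links to unmarked vertices.

\begin{lemma}[Proof in Appendix~\ref{app:reps}]\label{lem:reps}
Step 2 lowers $\OPT$ by at most $5\eps$.
\end{lemma}

From now on, marked vertices do not count as branches, and their edges to $X$ do not count as links. We also discard edges that have no actions left.

\paragraph{Step 3: Rounding the core.}
Choose $\eta$ such that $1/\eta$ is a bounded integer, $\eta|Y|^2\le\eps$, and $\eta\ln(|X|/\eps)\le\eps$. On each edge inside $Y$, round the probabilities up to multiples of $\eta$. For each rounded probability, keep only the largest payoff.

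The outcomes before and after rounding can be coupled so that they all agree with probability at least $1-\eta|Y|^2$. By Lemma~\ref{lem:coarse}(i), this step therefore lowers $\OPT$ by at most $\eps$. Conversely, a policy for the rounded instance can be run on the unrounded one without loss, by sometimes treating a failure as a success. We summarize the three steps.

\begin{proposition}\label{prop:clean}
Every policy for the resulting instance $I^*$ can be run on $I$ with the same value, and $b(I^*)\le1$. For some $j$, we have $\OPT(I^*)\ge\OPT(I)-7\eps$. Moreover:
\begin{enumerate}
\item $|Y|$ is bounded, and each edge inside $Y$ has at most $1/\eta+1$ actions, whose probabilities are multiples of $\eta$.
\item Each branch $C$ has depth at most $d-1$ and $b(I^*[C])<\delta'$. Only links leave $C$, and each vertex of $C$ has at most $d$ links.
\item Every link action has $q,\rho<\delta'$, and $\ell_x>1/\delta'$ for every $x\in X$ that has a link.
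\end{enumerate}
\end{proposition}

\section{The Metered Game}\label{sec:metered}

Let $J:=\lceil(2/\eta)\ln(|X|/\eps)\rceil$. The \emph{metered game} is played on $I^*$ with the following changes.
\begin{itemize}
\item A link query never succeeds. It still earns its payoff, uses up the link, and costs patience at both endpoints.
\item Each $x\in X$ holds \emph{credit}, initially $\eta$. A link query at $x$ with action $(q,\rho)$ requires and spends $q$ units of credit.
\item The policy may \emph{renew} a free vertex $x\in X$, at most $J$ times per vertex. With probability $\eta$, the vertex \emph{dies} and is no longer free. Otherwise its credit is reset to $\eta$.
\end{itemize}
The renewals of $x$ divide a run into the \emph{periods} of $x$. Let $\MET$ be the optimal value of this game. Lemma~\ref{lem:coarse}(i) still applies to each branch, since the rules for inner moves are unchanged.

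We compare the two games using the following device. Suppose the link queries at $x$ in one period have probabilities $q_1,q_2,\dots$. Put $s_k=1-\prod_{i\le k}(1-q_i)$, and draw $U$ uniformly from $[0,1]$. Let the $k$-th query succeed if $U\in(s_{k-1},s_k]$. Given the earlier failures, this has probability $q_k$, even when the queries are chosen adaptively. Since $\sum_i q_i\le\eta$, we have
\begin{equation}\label{eq:device}
\sum_{i\le k}q_i-\eta^2\le s_k\le\eta.
\end{equation}
Each period of each vertex has its own independent $U$.

\begin{lemma}\label{lem:tometered}
$\MET\ge\OPT(I^*)-O(\eps)$.
\end{lemma}
\begin{proof}
Run an optimal policy $\sigma$ for $I^*$, and report link outcomes to it using the device. When $\sigma$ asks for a link query at $x$ that exceeds the remaining credit, first renew $x$. Draw the variable $U$ of the \emph{new} period conditionally on the result, so that $x$ dies exactly when $U\le\eta$. Once $x$ is dead, feign all moves at $x$, including renewals. Stop if some vertex would need more than $J$ renewals. Until we stop, $\sigma$ sees a correctly distributed run.

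A period that has been closed by a renewal has spent more than $\eta-\delta'$ credit. By \eqref{eq:device} and $\delta'\le\eta^2$, its final value $s$ satisfies $s\ge\eta-2\eta^2\ge\eta/2$. Thus we stop with probability at most $|X|(1-\eta/2)^J\le\eps$. This loses at most $\eps$ by Lemma~\ref{lem:coarse}(i).

Now condition on the history seen by $\sigma$, at a time when it is about to move at $x$. No link at $x$ has succeeded, so the variable $U$ of each period of $x$ is uniform on the corresponding interval $(s,1]$. The probability that $U\le\eta$ is $(\eta-s)/(1-s)$. This is at most $4\eta^2$ for a closed period, and at most $\eta$ for the current one. Hence $x$ is dead with probability at most $4J\eta^2+\eta=O(\eps)$. A move has at most two endpoints, so each payoff is lost with probability $O(\eps)$.
\end{proof}

\begin{lemma}\label{lem:frommetered}
A metered policy of value $w$ can be run on $I^*$ with value at least $(1-2\eta)w-\eps$. In particular, $\MET\le2$.
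\end{lemma}
\begin{proof}
Run the metered policy $\sigma$ and carry out its moves. Feign a move if it involves a vertex that has really been matched through a link. View the real link outcomes as generated by the device. This time, tell $\sigma$ that $x$ dies at the renewal that \emph{closes} a period exactly when that period has $U\le\eta$. We can do this without seeing $U$. If a link at $x$ succeeded in the period, declare death. Otherwise, declare death with probability $(\eta-s)/(1-s)$.

Then $\sigma$ sees a correctly distributed metered run, and its view is independent of the variables $U$ of the current periods. Suppose $\sigma$ moves at $x\in X$. A link at $x$ can have succeeded only in the current period, and only if $U\le\eta$. So endpoints in $X$ cost at most $2\eta w$ in total.

At most $|X|$ branch vertices are ever matched through links. Each costs at most $d\delta'$ in future link payoffs. By Lemma~\ref{lem:coarse}(i), it also costs at most $\delta'$ in expected future inner payoffs. The total is at most $|X|(d+1)\delta'\le\eps$. The last claim follows from $\OPT(I^*)\le1$.
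\end{proof}

\section{Our Configuration LP}\label{sec:lp}

\paragraph{Plans.}
A \emph{public move} is an advance, a renewal, a query of an edge inside $Y$, or the use of a stub at $Y$. A metered run contains at most $D:=K+J|X|+|Y|^2+s|Y|$ public moves. A \emph{plan} $\tau$ is a decision tree of public moves that is legal when no other moves are made. The children of a node are the possible outcomes of its move. Let $c(\tau)$ be the value of the plan.

The number $P$ of plans is bounded. Every possible outcome has probability at least $\min\{\eta,1/K\}$, so a plan is itself a scenario tree with a bounded parameter $K'$. We write $\pi(\nu)$ for the probability of reaching its node $\nu$. Such a node determines the node of the original scenario tree, the free core vertices, and the current period of each $x\in X$.

\paragraph{Budgets.}
For each leaf $\lambda$ of $\tau$ and each $x\in X$, create one \emph{patience budget}. Also create one \emph{credit budget} for each period of $x$ on the path to $\lambda$. The number $m$ of budgets is bounded. Consider a link query at $x$ with probability $q$, made at node $\nu$. For every leaf $\lambda$ at or below $\nu$, it puts load $1/\ell_x$ on the patience budget of $(\lambda,x)$, and load $q/\eta$ on the credit budget of the current period. Denote this load vector by $w(\nu,x,q)\in\mathbb R^m_{\ge0}$.

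\paragraph{Branch policies.}
A \emph{branch policy} for $C$ makes inner moves and link queries at $C$ as $\tau$ is descended. It sees only the current node and its own outcomes, and it decides when it is finished at each node. It obeys the rules of the metered game at the vertices of $C$. It may query a link to $x$ whenever $x$ is free, regardless of the credit and patience of $x$.

Let $\omega$ consist of the policy's private randomness, together with an outcome for every action on every inner edge of $C$. Then $\omega$ determines the moves at all nodes of $\tau$ simultaneously. Define
\[
R_C(\omega):=\sum_\nu\pi(\nu)\cdot(\text{payoff at }\nu),\qquad
L_C(\omega):=\sum_\nu\ \sum_{\text{link queries at }\nu}w(\nu,x,q).
\]
Our LP has a variable $z_C(\sigma)\ge0$ for each branch $C$ and each deterministic branch policy $\sigma$:
\begin{equation}\label{eq:lp}\tag{LP-$\tau$}
\begin{aligned}
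\text{maximize}\quad & c(\tau)+\sum_{C,\sigma}z_C(\sigma)\,\E_\sigma[R_C]\\
\text{subject to}\quad & \sum_{C,\sigma}z_C(\sigma)\,\E_\sigma[L_C]\le\one,\qquad
\sum_\sigma z_C(\sigma)=1\quad\forall C.
\end{aligned}
\end{equation}
A solution is thus a randomized policy for each branch. Let $\LP(\tau)$ be the optimal value, and write $|y|$ for $\|y\|_1$. By duality,
\begin{equation}\label{eq:dual}
\LP(\tau)=\min_{y\in\mathbb R^m_{\ge0}}\Big(c(\tau)+|y|+\sum_C V_C(y)\Big),\qquad
V_C(y):=\max_\sigma\E_\sigma[R_C-y\cdot L_C].
\end{equation}

\paragraph{Priced instances.}
Let $I_{C,y}$ be the instance $I^*[C]$ with scenario tree $\tau$, and with one new stub at $c$ for each link $xc$. At a node $\nu$ where $x$ is free, this stub has payoff
\[
\max\Big\{0,\ \max_{(q,\rho)\text{ on }xc}\Big(\rho-\frac{y\cdot w(\nu,x,q)}{\pi(\nu)}\Big)\Big\}.
\]
At other nodes its payoff is $0$. This is a $(d-1,s+d,K')$-instance. A policy for it becomes a branch policy if we use the maximizing action for each new stub, and feign the new stubs of payoff $0$. Its value then equals $\E[R_C-y\cdot L_C]$. Conversely, replacing the link queries of a branch policy by stubs gives a policy of value at least $\E[R_C-y\cdot L_C]$. Hence $\OPT(I_{C,y})=V_C(y)$.

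\begin{theorem}\label{thm:relax}
$\MET\le\max_\tau\LP(\tau)+\eps$.
\end{theorem}
\begin{proof}
Let $\sigma$ be a deterministic optimal metered policy, and let $W$ be its total payoff. Let $\omega$ consist of an outcome for every action on every inner edge of every branch. Once $\omega$ is fixed, only the outcomes of public moves are random. So the public moves of $\sigma$ form a plan $T(\omega)$, and its other moves at each node of $T(\omega)$ are determined. Since $\sigma$ is legal along every path, these moves put load at most $1$ on each budget of $T(\omega)$.

Fix a plan $\tau$ and a minimizer $y$ in \eqref{eq:dual}. Run $\sigma$, and cut the run off if it is about to make a public move that $\tau$ does not prescribe. Until then, each branch sees a legal play of $I_{C,y}$, in which public moves act as advances. Let $\mathcal F_i$ be the history after $i$ moves. Let $\Phi_i\ge0$ be the sum over branches of the optimal continuation values in the priced instances, so that $\Phi_0=\sum_C V_C(y)$. Let $g_i\ge0$ be the payoff of the next move in the priced instances. By the optimality of the continuation values,
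\begin{equation}\label{eq:bellman}
g_i+\E[\Phi_{i+1}\mid\mathcal F_i]\le\Phi_i.
\end{equation}
Sum the martingale increments $\Phi_{i+1}-\E[\Phi_{i+1}\mid\mathcal F_i]$ separately over public moves and over queries of inner edges. Call these sums $M_{\rm pub}$ and $M_{\rm in}$. All other increments are zero, so \eqref{eq:bellman} gives
\[
\sum_i g_i\le\Phi_0+M_{\rm pub}+M_{\rm in}.
\]
Each public outcome is independent of $\omega$ and the past, so $\E[M_{\rm pub}\mid\omega]=0$. If $T(\omega)=\tau$, then the run is never cut off and the total load vector is at most $\one$. In that case
\[
\E[W\mid\omega]\le c(\tau)+|y|+\E\Big[\sum_i g_i\ \Big|\ \omega\Big]\le\LP(\tau)+\E[M_{\rm in}\mid\omega].
\]
Therefore
\begin{equation}\label{eq:oneplan}
\E\big[W\cdot\one_{T=\tau}\big]\le\Prb[T=\tau]\cdot\LP(\tau)+\E|M_{\rm in}|.
\end{equation}

It remains to bound $M_{\rm in}$. Consider a query of an inner edge of $C$, with probability $q$. Let $V$, $V^0$ and $V^1$ be the continuation values of $C$ before the query, after a failure, and after a success. By feigning, $V\ge V^0\ge V^1$. After a success, we can play the optimal policy for the failure state and feign all moves at the two matched vertices. This loses at most $\delta'$ on inner edges and stubs by Lemma~\ref{lem:coarse}(i), and at most $2d\delta'$ on the new stubs. Hence
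\[
V^0-V^1\le\Delta:=(2d+1)\delta'.
\]
The conditional variance of the increment is thus
\[
q(1-q)(V^0-V^1)^2\le\Delta\, q\,(V^0-V^1)\le\Delta\big(V-(1-q)V^0-qV^1\big)
=\Delta\big(\Phi_i-\E[\Phi_{i+1}\mid\mathcal F_i]\big).
\]
By \eqref{eq:bellman}, the terms $\Phi_i-\E[\Phi_{i+1}\mid\mathcal F_i]$ are nonnegative for every move. Their sum has expectation at most $\Phi_0$. It follows that $\E[M_{\rm in}^2]\le\Delta\Phi_0\le\Delta\,\LP(\tau)$.

Let $\Lambda=\max_\tau\LP(\tau)$. If $\Lambda\ge2$, we are done by Lemma~\ref{lem:frommetered}. Otherwise, summing \eqref{eq:oneplan} over the $P$ plans gives $\MET\le\Lambda+P\sqrt{2\Delta}\le\Lambda+\eps$.
\end{proof}

\section{Rounding a Solution to \ref{eq:lp}}\label{sec:round}

Fix a plan $\tau$ and randomized branch policies $\sigma_C$ with
\begin{equation}\label{eq:slack}
\sum_C\E[L_C]\le(1-3\eps)\one.
\end{equation}
Put $\theta:=\eps^3/(2m)$. The \emph{weight} of a link query is $1/\ell_x+q/\eta$. It is at most $2\delta'/\eta\le\theta/d$. A link query of $\sigma_C$ is \emph{late} if the earlier link queries of $\sigma_C$ in the same run have total weight more than $\theta$. Otherwise it is \emph{early}.

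Call $\omega$ \emph{overloaded} if it produces a late query at some node of $\tau$, and let $p_C$ be the probability of this event. An overloaded $\omega$ has $|L_C(\omega)|>\theta$, so $\sum_C p_C\le m/\theta$. Choose a set of \emph{heavy} branches that contains every branch with $p_C>\eps$, and none with $p_C<\eps/2$. There are at most $2m/(\theta\eps)$ heavy branches. In a heavy branch, we declare all link queries to be late.

\medskip
\noindent\textbf{Algorithm 1} (Rounding \ref{eq:lp}).
\begin{enumerate}
\item Each vertex $c$ of each branch $C$ draws its own independent simulated copy $\omega^c$ of the randomness of $\sigma_C$. \emph{Reserve} $c$ if $C$ is heavy or $\omega^c$ is overloaded.
\item Follow $\tau$. At each node, do the following before making the public move, if there is one.
\begin{enumerate}
\item For each branch $C$ that is not heavy, run $\sigma_C$ until it is finished at this node. Feign its inner moves at reserved vertices. The branch \emph{proposes} its early link queries, and skips its late ones. In either case $\sigma_C$ continues as though the query had been made.
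\item Each reserved vertex $c$ \emph{proposes} the late link queries at $c$ that $\sigma_C$ makes at this node under $\omega^c$.
\item Discard the proposals from (a) at reserved vertices. Carry out each remaining proposal, unless it would raise the load of the current credit budget or the patience budget of its endpoint $x$ above $1-\eps$.
\end{enumerate}
\end{enumerate}

\begin{theorem}\label{thm:round}
Algorithm 1 is a legal metered policy of value at least $c(\tau)+(1-2\eps)\sum_C\E[R_C]-\eps$.
\end{theorem}
\begin{proof}
The real moves at a branch vertex are a subset of its moves in one legal run of $\sigma_C$. A reserved vertex makes only link queries, so it stays free. Credit is respected by step 2(c). If $x\in X$ has links, they use at most $(1-\eps)\ell_x$ of its patience, and the plan uses at most $D\le\eps/\delta'\le\eps\ell_x$. So the policy is legal, and it collects $c(\tau)$ from public moves.

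Call the branches in (a) and all the individual branch vertices \emph{proposers}. An unreserved vertex has no late queries under $\omega^c$. Thus every vertex proposes exactly its late queries under $\omega^c$. Real and feigned outcomes have the same law, so the run of $\sigma_C$ in (a) is independent of the samples $\omega^c$. Consequently, conditional on the leaf $\lambda$ that is reached, the proposers are independent.

The early queries are proposed by the branches, and the late queries by the vertices, each with its original probability. Counting discarded proposals, the expected proposed load on each budget of $\lambda$ is therefore at most $1-3\eps$, by \eqref{eq:slack}. Likewise, the proposals and the inner moves in (a) have expected payoff $\sum_C\E[R_C]$, minus the inner payoff of the heavy branches. The latter is at most $2m\delta'/(\theta\eps)\le\eps$.

Each proposer puts load at most $2\theta\le\eps$ on a budget of $\lambda$. Condition on $\lambda$ and on the randomness of one proposer. The load of the other proposers on a given budget has mean at most $1-3\eps$ and variance at most $2\theta$. By Chebyshev's inequality, it exceeds $1-2\eps$ with probability at most $2\theta/\eps^2=\eps/m$. So with probability at least $1-\eps$, no proposal is refused for lack of budget.

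Finally, a vertex of a branch that is not heavy is reserved with probability $p_C\le\eps$, independently of the run in (a). An inner move is therefore lost with probability at most $2\eps$. The same bound holds for a proposal.
\end{proof}

Take an optimal solution of \ref{eq:lp}, and let each branch stay idle with probability $3\eps$. Theorem~\ref{thm:round} and Lemma~\ref{lem:frommetered} give $(1-5\eps)\LP(\tau)-\eps\le2$. Hence
\begin{equation}\label{eq:three}
\LP(\tau)\le3.
\end{equation}

\section{Approximately Solving \ref{eq:lp}}\label{sec:solve}

The dual has bounded dimension, so we can enumerate prices.

\begin{proposition}\label{prop:solve}
Assume Theorem~\ref{thm:depth} for depth $d-1$. With high probability, we can compute branch policies that satisfy \eqref{eq:slack} and
\[
c(\tau)+\sum_C\E[R_C]\ge\LP(\tau)-O(\eps).
\]
This takes a bounded number of recursive calls per branch, and polynomially many simulated runs of each returned policy on each path of $\tau$.
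\end{proposition}
\begin{proof}
Let $\Gamma=\{0,\eps/m,2\eps/m,\dots,3\}^m$. For each $y\in\Gamma$ and each branch $C$, apply Theorem~\ref{thm:depth} to $I_{C,y}$. This gives a branch policy $\sigma_{C,y}$ with $\E[R_C-y\cdot L_C]\ge(1-\eps)V_C(y)$. Let $\LP'$ be the value of \ref{eq:lp} when its columns are only these policies and the idle policies.

Let $y^*$ be an optimal dual solution of this smaller LP. The idle policies make every term of the dual objective nonnegative, so $|y^*|\le\LP'\le3$ by \eqref{eq:three}. Round $y^*$ up to a point $y\in\Gamma$. Then $y\ge y^*$ and $|y|\le|y^*|+\eps$. By \eqref{eq:dual},
\begin{align*}
(1-\eps)\LP(\tau)&\le c(\tau)+|y|+\sum_C\E_{\sigma_{C,y}}[R_C-y\cdot L_C]\\
&\le c(\tau)+|y^*|+\eps+\sum_C\E_{\sigma_{C,y}}[R_C-y^*\cdot L_C]\ \le\ \LP'+\eps.
\end{align*}

It remains to find the coefficients of the smaller LP. Given $\omega$, we compute $R_C(\omega)$ and $L_C(\omega)$ by running the policy along every path of $\tau$. All coordinates are at most the number of edges and stubs. So polynomially many samples estimate each expectation within $\eps/|V|$, with high probability.

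Solve the estimated LP with right-hand side $(1-4\eps)\one$. The solution satisfies \eqref{eq:slack}. Moreover, an optimal solution for $\LP'$ is feasible for the estimated LP if each branch stays idle with probability $5\eps$. So our solution has true value at least $(1-5\eps)\LP'-2\eps$.
\end{proof}

\section{Putting it all together: Proving Theorem~\ref{thm:main}}\label{sec:final}

The conditions that we placed on $\delta'$ are
\begin{equation}\label{eq:conditions}
\begin{gathered}
|Y|\delta'\le\eps,\qquad \delta'\le\eta^2,\qquad |X|(d+1)\delta'\le\eps,\qquad P\sqrt{2(2d+1)\delta'}\le\eps,\\
D\delta'\le\eps,\qquad 2d\delta'\le\eta\theta,\qquad 2m\delta'\le\theta\eps^2.
\end{gathered}
\end{equation}
The quantities $|X|$, $|Y|$, $1/\eta$, $D$, $P$, $m$ and $1/\theta$ were all bounded without reference to $\delta'$. So the function $g$ of Section~\ref{sec:core} exists.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
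For each $j$ and each plan $\tau$, compute branch policies by Proposition~\ref{prop:solve}. Estimate each $p_C$ within $\eps/4$, and call $C$ heavy if the estimate is at least $3\eps/4$. Apply Algorithm 1, and convert the result into a policy for $I$ by Lemma~\ref{lem:frommetered} and Proposition~\ref{prop:clean}. For the best $j$ and $\tau$, its value is at least
\[
\LP(\tau)-O(\eps)\ \ge\ \MET-O(\eps)\ \ge\ \OPT(I^*)-O(\eps)\ \ge\ \OPT(I)-O(\eps).
\]
These inequalities use Theorem~\ref{thm:relax}, Lemma~\ref{lem:tometered} and Proposition~\ref{prop:clean}, in that order.

To keep the running time from compounding, we draw the samples $\omega^c$ while constructing the policy, and store the late queries of each vertex in a table. All values lie in $[0,1]$, so with probability at least $\eps$, a draw loses at most $\eps$ relative to the average draw. We make $O(\eps^{-1}\log(1/\zeta))$ draws for each $j$ and $\tau$. We then estimate the value of every candidate within $\eps$ by simulation, and return the best.

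One execution of the returned policy executes at most one stored policy per branch, plus polynomial overhead. The construction makes a bounded number of recursive calls per branch, and a bounded multiple of polynomially many executions. The branches are disjoint, and the bit lengths of the payoffs grow by at most a bounded factor at each level. The total time is therefore $f(d,s,K,1/\eps)$ times a polynomial of absolute degree. A union bound over all estimates and recursive calls gives the stated success probability.
\end{proof}

Call a class of graphs \emph{fragile} if the following holds for every $\eps>0$. In time $f(1/\eps)\cdot\poly(|G|)$, one can sample a set $Z\subseteq V$ with $\Prb[v\in Z]\le\eps$ for every $v$, together with an elimination forest of $G-Z$ whose depth is bounded by a function of $\eps$.

\begin{proposition}\label{prop:fragile}
The action-reward problem has a randomized EPTAS on every fragile class.
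\end{proposition}
\begin{proof}
Each edge survives the deletion of $Z$ with probability at least $1-2\eps$. By feigning, $\E[\OPT(G-Z)]\ge(1-2\eps)\OPT(G)$. Now apply Theorem~\ref{thm:depth} to $G-Z$, with $s=0$, $K=1$ and $\zeta=\eps$.
\end{proof}

We use two known decompositions. Appendix~\ref{app:fragile} recalls the construction behind the second, which shows that it is efficient.

\begin{lemma}[\cite{DHK05}]\label{lem:dhk}
For every graph $H$ there is a constant $c_H$ with the following property. For every $k$, the vertices of an $H$-minor-free graph can be partitioned, in polynomial time, into $k+1$ sets such that any $k$ of them induce a graph of treewidth at most $c_Hk$.
\end{lemma}

\begin{lemma}[\cite{DS20}]\label{lem:ds}
Let $G$ have treewidth at most $t$, and let $a\ge2$ be an integer. In time $f(t)\cdot\poly(|G|)$, one can sample $Z\subseteq V$ with $\Prb[v\in Z]\le t/a$ for every $v$, together with an elimination forest of $G-Z$ of depth at most $a^t$.
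\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:dhk} with $k=\lceil2/\eps\rceil$, and delete a uniformly random part. Apply Lemma~\ref{lem:ds} to the rest, with $t=\lceil c_Hk\rceil$ and $a=\lceil2t/\eps\rceil$. This shows that the $H$-minor-free graphs are fragile, so Proposition~\ref{prop:fragile} applies.
\end{proof}

\section{Details of Applications}

\paragraph{Sequential pricing.}
As shown in \cite{DGM26}, a price offered to a worker is an action, under both the revenue and the welfare objective. Our results thus apply to any finite list of prices. Actions with negative reward can be deleted, by feigning.

\begin{proof}[Proof of Theorem~\ref{thm:markets}]
With $k$ jobs, arrange the jobs in a path and attach all workers below its last vertex. This is an elimination tree of depth $k+1$, so Theorem~\ref{thm:depth} applies.

For a geographic market, take a uniformly shifted grid of side $a=\lceil2k/\eps\rceil$. Delete the jobs within distance $1$ of a grid hyperplane. Each job is deleted with probability at most $2k/a\le\eps$. Every remaining edge lies inside one cell, and a cell contains at most $\mu a^k$ jobs. The first construction, applied to each cell, gives an elimination forest of depth at most $\mu a^k+1$. So these graphs are fragile.
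\end{proof}

\paragraph{Free-order prophet matching.}
For edge weights with finite supports, an acceptance threshold is an action~\cite{DGM26}. Theorem~\ref{thm:main} therefore gives an EPTAS for the best adaptive order and thresholds on minor-free graphs. Since payoffs need not be proportional to success probabilities, it also allows a known cost for each query. We subtract the cost from $\rho$ and delete the actions whose payoff becomes negative.

\appendix

\section{Proof of Lemma~\ref{lem:coarse}}\label{app:coarse}

For (i), let each variable be the conditional probability that the corresponding move is made in the future. Every vertex is matched at most once and respects its patience, so this is a feasible solution. Its objective value is at least the expected future payoff. Setting one variable to $1$ and the others to $0$ is also feasible. For (ii), note that solutions on disjoint vertex sets can be added.

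For (iii), take an optimal solution $z$. Assign each stub to a node where its payoff is largest, and assign all edges to the root. Some node $\nu$ receives at least $b(I)/K$ of the objective. Advance in the hope of reaching $\nu$, which happens with probability at least $1/K$.

At $\nu$, go through the edges and stubs assigned to it in a fixed order. Independently for each edge $e$, select action $a$ with probability $z_{e,a}/8$, and select nothing otherwise. Select each stub $h$ with probability $z_h/8$. Carry out a selected move if it is legal. Fix a selected move and one of its endpoints $v$. By Markov's inequality, at least $\ell_v$ other moves are selected at $v$ with probability at most $1/8$. Some other selected edge at $v$ would succeed with probability at most $1/8$. So the move is legal with probability at least $1/2$, and the policy has value at least $b(I)/(16K^2)$. \qed

\section{Proof of Lemma~\ref{lem:reps}}\label{app:reps}

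After Step 1, every branch has $b<\delta'$. Shattering at most $|Y|$ of them loses at most $|Y|\delta'\le\eps$. Let $\sigma$ be an optimal policy after this shattering. The \emph{share} of a vertex is the payoff that $\sigma$ expects from the moves at that vertex. The shares sum to at most $2$, so fewer than $2tM/\eps$ vertices have share above $\eps/(tM)$.

Call a type \emph{crowded} if it has an unmarked owner. A crowded type has $tM(1+2/\eps)$ marked owners. We can therefore choose $M$ marked \emph{substitutes} among the owners of each crowded type, so that all substitutes are distinct and have share at most $\eps/(tM)$.

Run $\sigma$, and feign all of its own moves at substitutes. This loses at most $\eps$. Suppose $\sigma$ asks for a big query on $xc$ with $c$ unmarked. Its type is crowded, and we instead query the link from $x$ to an unused substitute, with an action of the same type. The two probabilities differ by at most $\xi$. So we can report to $\sigma$ a correctly distributed outcome that agrees with the real one except with probability at most $\xi$. We stop at the first disagreement, or when more than $M$ substitutions would be needed.

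Until we stop, the real state of every vertex other than a substitute is at least as good as its state in the run of $\sigma$. Each substitute is used at most once. Hence all of our moves are legal. The substitutions lose at most $M\xi=\eps$ in payoff. We stop with probability at most $M\xi+B/M\le2\eps$, and by Lemma~\ref{lem:coarse}(i), $\sigma$ then expects at most $1$ further payoff. The total loss is at most $5\eps$. \qed

\section{The Construction in Lemma~\ref{lem:ds}}\label{app:fragile}

Using \cite{Bod96}, extend $G$ to a chordal graph whose cliques have at most $t+1$ vertices. If $t=0$, there are no edges and depth $1$ suffices. Otherwise, split each component into breadth-first layers. Two standard properties of chordal graphs apply. Each layer induces a chordal graph whose cliques have at most $t$ vertices. Also, for each component $Q$ of a layer, the neighbours of $Q$ in the previous layer form a clique.

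Apply the construction recursively to each such $Q$. In addition, delete every $a$-th layer, starting from a random offset. Each vertex is deleted with probability at most $(t-1)/a+1/a$. The surviving neighbours of $Q$ in the previous layer form a clique, so they lie on one root-to-leaf path of the forest for that layer. Attach the forest of $Q$ below the deepest of them, if there is one. Fewer than $a$ consecutive layers survive, so the resulting elimination forest has depth at most $a\cdot a^{t-1}=a^t$.

\end{document}
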